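\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\M{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\Rep{\mathrm{Rep}}
\def\SI{\mathrm{SI}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\Cl{\mathrm{Cl}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{On the Fano threefolds that are moduli spaces of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Projective moduli spaces of quiver representations are considered, with no restriction on the dimension vector or the weight. It is proved that exactly $25$ of the $105$ families of smooth Fano threefolds contain such a moduli space. Each of these families consists of one variety, and nine of the varieties are not toric. It is also shown that the two-dimensional moduli spaces are the del Pezzo surfaces of degree at least $5$.
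\end{abstract}

\section{Introduction}

To a quiver without oriented cycles, a dimension vector and a weight, King \cite{king} attached a normal projective variety parametrizing semistable representations. We call the varieties obtained in this way {\it quiver moduli spaces}; the quiver carries no relations. Their birational types were studied by Schofield \cite{schofield-birational}. Much less is known about their isomorphism types, even in low dimension. When all entries of the dimension vector equal $1$, the moduli space is toric. For the classification in that case see Hille \cite{hille}, Altmann, Nill, Schwentner and Wiercinska \cite{answ}, and Domokos and Jo\'o \cite{domokos-joo}. For other dimension vectors, Fei \cite{fei} related various moduli spaces by blow-ups, and Domokos \cite{domokos} proved finiteness results in fixed dimension under constraints on the dimension vector. Franzen, Reineke and Sabatini \cite{frs} showed that under mild hypotheses the canonical weight yields a smooth Fano variety, and identified examples of small dimension. Rigidity was established under stronger hypotheses in \cite{bbfpr}.

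This raises the problem of locating the quiver moduli spaces in the list of smooth Fano threefolds due to Iskovskikh, Mori and Mukai. We solve it in Theorem~\ref{thm:main}: exactly $25$ smooth Fano threefolds are quiver moduli spaces. All dimension vectors and weights are allowed, so strictly semistable points and unstable divisors may be present. The answer contains $16$ of the $18$ toric Fano threefolds and nine others. For instance, the blow-up of $\PP^3$ along a twisted cubic occurs, while its blow-up along a conic does not. On the way we obtain the list of all two-dimensional quiver moduli spaces in Theorem~\ref{thm:surfaces}.

The proof involves no enumeration of quivers. By Corollary~\ref{cor:contraction} the class of quiver moduli spaces is closed under contractions, so a few obstructions, applied to the targets of contractions, eliminate most families. By Theorem~\ref{thm:tight} the quiver can be reduced until its lattice of weights is the class group of the variety. The class group then inherits the Euler form, and this provides the remaining obstructions.

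Section~\ref{sec:prelim} fixes notation and lists the results on semi-invariants that we use. A criterion for a variety to be a quiver moduli space is given in Section~\ref{sec:presentations}, and the reduction of the quiver is carried out in Section~\ref{sec:tight}. Section~\ref{sec:fibres} restricts the fibres of contractions. The examples are constructed in Section~\ref{sec:blowups}. The classification is completed in Section~\ref{sec:surfaces} for surfaces and in Section~\ref{sec:threefolds} for threefolds.

\section{Semi-invariants and moduli}\label{sec:prelim}

We work over $\C$. Throughout, $Q$ is a quiver without oriented cycles, with vertex set $Q_0$ and arrow set $Q_1$; an arrow $a$ goes from $a^-$ to $a^+$. The {\it Euler form} on $\Z^{Q_0}$ is
\[\la\beta,\gamma\ra=\sum_{v\in Q_0}\beta(v)\gamma(v)-\sum_{a\in Q_1}\beta(a^-)\gamma(a^+),\]
and $q(\beta):=\la\beta,\beta\ra$. Its Gram determinant is $1$. For representations $V,R$ of dimension vectors $\beta,\gamma$, the spaces $\Hom(V,R)$ and $\Ext(V,R)$ are the kernel and the cokernel of the standard map
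\begin{equation}\label{eq:complex}
\bigoplus_{v\in Q_0}\Hom_{\C}(V(v),R(v))\longrightarrow\bigoplus_{a\in Q_1}\Hom_{\C}(V(a^-),R(a^+)).
\end{equation}
So $\dim\Hom(V,R)-\dim\Ext(V,R)=\la\beta,\gamma\ra$. We call $R$ a {\it brick} if $\End(R)=\C$, and {\it exceptional} if in addition $\Ext(R,R)=0$. A dimension vector is a {\it Schur root} if its general representation is a brick, and it is {\it sincere} if it has no zero entry.

Fix a dimension vector $\alpha$. The group $G=\prod_vGL_{\alpha(v)}(\C)$ acts on the representation space $\Rep(\alpha)$, and $\dim\Rep(\alpha)=\dim G-q(\alpha)$. All stabilizers are connected, being unit groups of algebras. A {\it weight} $\theta\in\Z^{Q_0}$ is viewed both as a linear function on dimension vectors and as the character $g\mapsto\prod_v\det(g_v)^{\theta(v)}$. Write $\SI(\alpha)_\theta$ for the space of polynomials $f$ on $\Rep(\alpha)$ with $f(gR)=\theta(g)f(R)$, and put
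\[\M(\alpha,\theta)=\mathrm{Proj}\bigoplus_{k\ge0}\SI(\alpha)_{k\theta}.\]
Assume $\theta(\alpha)=0$. A representation is {\it $\theta$-semistable} (respectively {\it $\theta$-stable}) if $\theta$ is non-negative (respectively positive) on its non-zero proper subrepresentations. By \cite{king} there is a good quotient $\pi_\theta:\Rep(\alpha)^{\theta}\to\M(\alpha,\theta)$ of the open set of semistable points. Two points have the same image if and only if they have the same stable composition factors. The stable points yield a smooth open subset $\M^s(\alpha,\theta)$, which is empty or has dimension $1-q(\alpha)$. Disjoint unions of quivers show that products of quiver moduli spaces are quiver moduli spaces.

The following facts are due to Derksen and Weyman \cite[Sections 3 and 4]{dw-combinatorics}.

\begin{theorem}\label{thm:dw}
Suppose that the general $\theta$-semistable representation has $c_i$ stable factors of dimension vector $\alpha_i$, where $\alpha_1,\dots,\alpha_s$ are distinct. Then the $\alpha_i$ are linearly independent, and they can be ordered so that $\la\alpha_i,\alpha_j\ra=0$ for $i<j$. We have $c_i=1$ if $q(\alpha_i)<0$, and
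\[\M(\alpha,\theta)\cong\prod_{i=1}^s\mathrm{Sym}^{c_i}\M(\alpha_i,\theta).\]
\end{theorem}

The $i$th factor is a point if $q(\alpha_i)=1$. It is $\mathrm{Sym}^{c_i}\PP^1=\PP^{c_i}$ if $q(\alpha_i)=0$.

If $\la\beta,\alpha\ra=0$ and $V\in\Rep(\beta)$, then the determinant $c^V(R)$ of \eqref{eq:complex} is defined for $R\in\Rep(\alpha)$. It has weight $-\la\beta,\cdot\ra$ in $R$ and weight $\la\cdot,\alpha\ra$ in $V$. We need three known results about these functions.

\begin{theorem}\label{thm:schofield}
Let $\alpha$ be sincere.
\begin{itemize}
\item[(i)] {\rm \cite{dw-saturation}, \cite{svdb}} Every $\SI(\alpha)_\theta$ is spanned by functions $c^V$. If $V'\subset V$ and $\la\dim V',\alpha\ra=0$, then $c^V=c^{V'}c^{V/V'}$ up to a non-zero scalar.
\item[(ii)] {\rm \cite[Section 2]{dw-combinatorics}} If $\dim\SI(\alpha)_{-\la\beta,\cdot\ra}=1$, then $\dim\SI(\beta)_{k\la\cdot,\alpha\ra}=1$ for all $k\ge1$.
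\item[(iii)] {\rm \cite{schofield}} Let $V$ be exceptional with $c^V\ne0$. There are a quiver $Q'$ without oriented cycles, having one vertex fewer than $Q$, and a dimension vector $\alpha'$ with group $G'\subset G$, such that $\{c^V\neq0\}\cong G\times^{G'}\Rep(\alpha')$.
\end{itemize}
\end{theorem}

\section{Presentations and contractions}\label{sec:presentations}

The next statement is in the spirit of the correspondence between Mori theory and variation of quotients developed by Hu and Keel \cite{hu-keel}. We have to allow the complement of $U$ to contain divisors.

\begin{proposition}\label{prop:criterion}
Let $U\subseteq\Rep(\alpha)$ be a non-empty $G$-stable open set, and $\varphi:U\to X$ an invariant morphism to a normal projective variety. Assume that $H^0(X,L)=H^0(U,\varphi^*L)^G$ for all line bundles $L$ on $X$. Then for some weight $\theta$ we have $U\subseteq\Rep(\alpha)^\theta$ and $X\cong\M(\alpha,\theta)$, with $\varphi$ corresponding to $\pi_\theta|_U$.
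\end{proposition}

\begin{proof}
Choose an ample $L$ whose section ring is generated in degree one. The bundle $\varphi^*L$ is trivial, and as $G$ is connected, its linearization is given by a character. We have $\OO(U)=\OO(\Rep(\alpha))[f^{-1}]$, where $f$ is an equation of the divisorial part of the complement of $U$. It is a semi-invariant, of weight $\tau$ say. Thus there is a weight $\sigma$ such that $H^0(X,L^k)$ is the space of semi-invariants of weight $k\sigma$ in this localization.

Take $N$ such that $f^NH^0(X,L)$ consists of polynomials, and set $\theta=\sigma+N\tau$. Multiplication by $f^{Nk}$ maps $H^0(X,L^k)$ into $\SI(\alpha)_{k\theta}$, by generation in degree one. Division by $f^{Nk}$ is its inverse. This gives an isomorphism of graded rings. Finally, the elements of $f^NH^0(X,L)$ have no common zero in $U$.
\end{proof}

A {\it contraction} is a surjective morphism with connected fibres between normal projective varieties. It need not be birational.

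\begin{corollary}\label{cor:contraction}
If $g:\M(\alpha,\theta)\to Y$ is a contraction, then $Y\cong\M(\alpha,\sigma)$ for a weight $\sigma$ such that $\Rep(\alpha)^\theta\subseteq\Rep(\alpha)^\sigma$ and $g\circ\pi_\theta$ is the restriction of $\pi_\sigma$.
\end{corollary}

\begin{proof}
The invariant part of the direct image of the structure sheaf under $g\circ\pi_\theta$ is $\OO_Y$. By the projection formula Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{definition}\label{def:presentation}
{\rm A {\it presentation} of a normal projective variety $X$ consists of a quiver, a Schur root $\alpha$, and a dominant rational map $\varphi:\Rep(\alpha)\dashrightarrow X$ with the following properties:
\begin{itemize}
\item[(i)] $\varphi$ identifies $\C(X)$ with the field of $G$-invariant rational functions;
\item[(ii)] every prime divisor of $X$ is dominated by a prime divisor of $\Rep(\alpha)$.
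\end{itemize}}
\end{definition}

In this situation $\dim X=1-q(\alpha)$, and the divisors of $\Rep(\alpha)$ occurring in (ii) are $G$-stable.

\begin{corollary}\label{cor:presentation}
A variety with a presentation is a quiver moduli space. Conversely, every quiver moduli space is a product of projective spaces and of spaces $\M(\alpha,\theta)$ with $\M^s(\alpha,\theta)\neq\emptyset$, and the latter have presentations.
\end{corollary}

\begin{proof}
Let $U$ be the domain of definition of $\varphi$. An invariant section of $\varphi^*L$ over $U$ comes from a rational section of $L$ by (i), and this section has no poles by (ii). So Proposition~\ref{prop:criterion} applies. The converse follows from Theorem~\ref{thm:dw}, since $\pi_\theta$ is a presentation when stable points exist.
\end{proof}

\section{Tight presentations}\label{sec:tight}

\begin{definition}
{\rm A presentation of $X$ is {\it tight} if $\alpha$ is sincere, every $G$-stable prime divisor of $\Rep(\alpha)$ dominates a prime divisor of $X$, and no two of them dominate the same one.}
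\end{definition}

For toric quiver varieties this corresponds to the notion of tightness in \cite{altmann-straten} and \cite{domokos-joo}, which is achieved by removing and contracting arrows. For general dimension vectors the contraction of an arrow is replaced by Theorem~\ref{thm:schofield}~(iii).

\begin{lemma}\label{lemma:exceptional}
Let $\alpha$ be sincere, and let $f$ be an irreducible semi-invariant spanning its weight space. Then $f$ is proportional to $c^V$, where $V$ is exceptional and stable for the weight $\la\cdot,\alpha\ra$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:schofield}~(i) we may assume $f=c^V$, with $V$ of dimension vector $\beta$. Since $c^V\ne0$, the representation $V$ is semistable for $\eta=\la\cdot,\alpha\ra$. If it were not stable, $f$ would be a product of two semi-invariants of non-zero weight. So $V$ is stable, and hence a brick. By Theorem~\ref{thm:schofield}~(ii) the space $\M(\beta,\eta)$ is a point. Thus $q(\beta)=1$ and $\Ext(V,V)=0$.
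\end{proof}

\begin{theorem}\label{thm:tight}
\begin{itemize}
\item[(i)] A variety $X$ with a presentation has a tight presentation.
\item[(ii)] For a tight presentation, $\Cl(X)$ is isomorphic to $\{\sigma\in\Z^{Q_0}\mid\sigma(\alpha)=0\}$. The space of sections of the class corresponding to $\sigma$ is $\SI(\alpha)_\sigma$, and prime divisors correspond to irreducible semi-invariants.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take a presentation with the least number of vertices. Then $\alpha$ is sincere. If the presentation is not tight, there is a $G$-stable prime divisor $D=\{f=0\}$ such that every prime divisor of $X$ is dominated by a divisor other than $D$. For any semi-invariant $h$ of the same weight as $f$, the function $h/f\in\C(X)$ has no poles, so it is constant. By Lemma~\ref{lemma:exceptional} and Theorem~\ref{thm:schofield}~(iii), the complement of $D$ is $G\times^{G'}\Rep(\alpha')$ for a smaller quiver. Passing to $\Rep(\alpha')$ preserves stabilizers, invariant rational functions and stable prime divisors. Hence $\varphi$ restricts to a presentation on $\Rep(\alpha')$, a contradiction.

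(ii) The domain of $\varphi$ has complement of codimension at least two, and by the proof of Corollary~\ref{cor:presentation} we may identify $\varphi$ with a quotient map $\pi_\theta$. Let $Y\subset X$ be a prime divisor, dominated by $D=\{f=0\}$, where $f$ is irreducible of weight $\sigma$. Let $t$ be a local equation of $Y$ at a general point $y\in Y$. By tightness, $\varphi^*t/f^e$ is a unit near $\varphi^{-1}(y)$ for some $e\ge1$.

We claim that $e=1$. Take a point $R$ on the closed orbit in $\varphi^{-1}(y)$; it lies in $D$. The above unit has weight $-e\sigma$, so $e\sigma$ is trivial on the stabilizer of $R$. The stabilizer is connected, hence $\sigma$ is trivial on it as well. The orbit therefore carries a non-vanishing function of weight $\sigma$. By reductivity this extends to a function $h$ of weight $\sigma$ on the preimage of an affine neighbourhood of $y$. Now $f/h\in\C(X)$ vanishes to order one along $D$, which proves the claim.

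It follows that pull-back identifies the divisors of $X$ with the $G$-stable divisors of $\Rep(\alpha)$, that is, with the divisors of rational semi-invariants. Principal divisors correspond to those of weight zero. So $\Cl(X)$ is the group of weights of rational semi-invariants, and the spaces of sections are as stated. These weights are the characters that are trivial on the general stabilizer (see \cite{popov-vinberg}), which here is the group of scalars.
\end{proof}

\begin{corollary}\label{cor:rankone}
The only three-dimensional quiver moduli space with class group of rank one is $\PP^3$.
\end{corollary}

\begin{proof}
Such a space is not a non-trivial product. By Corollary~\ref{cor:presentation} and Theorem~\ref{thm:tight} we may assume that it comes from a quiver with two vertices. So it is the moduli space for the Kronecker quiver with $m$ arrows and a dimension vector $(a,b)$ satisfying $a^2+b^2-mab=-2$; in particular $m\ge3$. Duality and reflection replace $(a,b)$ by $(b,a)$ and $(a,ma-b)$ without changing the moduli space \cite{drezet}. So we may assume $1\le a\le b\le ma/2$. In this range $a^2+b^2-mab$ decreases with $b$, whence $(m-2)a^2\le2$. Thus $a=1$ and $m\le4$. The only solution is $m=4$, $a=b=1$, which gives $\PP^3$.
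\end{proof}

\section{Fibres of contractions}\label{sec:fibres}

A point of $\M(\alpha,\sigma)$ is represented by $R=\bigoplus_iR_i^{m_i}$, where the $R_i$ are pairwise non-isomorphic and $\sigma$-stable. Its {\it type} is the collection of pairs $(\dim R_i,m_i)$. The points of a given type form an irreducible locally closed {\it stratum} of dimension $\sum_i(1-q(\dim R_i))$. A stable representation with $q=1$ is determined by its dimension vector. Hence a one-dimensional stratum consists of the points
\begin{equation}\label{eq:curve}
T^m\oplus R_0,\qquad T\in\M^s(\delta,\sigma),
\end{equation}
where $q(\delta)=0$, and $m$ and $R_0$ are fixed.

We use the following form of the local quiver technique of \cite{lebruyn-procesi} and \cite{adriaenssens-lebruyn}.

\begin{lemma}\label{lemma:strata}
Let $g:X=\M(\alpha,\theta)\to Y=\M(\alpha,\sigma)$ be as in Corollary~\ref{cor:contraction}. Over any two points of the same stratum of $Y$, the germs of $g$ are isomorphic in the \'etale topology of $Y$.
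\end{lemma}

\begin{proof}
Let $\mathcal{A}_k$ be the part of weight $k\theta$ in the direct image of the structure sheaf under $\pi_\sigma$. For $k$ large and divisible, $\mathcal{A}_k$ is a subsheaf of $g_*\OO_X(k)$ containing all its global sections, and $g_*\OO_X(k)$ is globally generated. So the two sheaves agree, and $X$ is the relative Proj of $\bigoplus_k\mathcal{A}_k$.

Let $y\in Y$ be represented by $R=\bigoplus_iR_i^{m_i}$, with stabilizer $H$. The normal space to the orbit of $R$ is $N=\Ext(R,R)$. By Luna's slice theorem \cite{luna}, $\pi_\sigma$ is equivariantly isomorphic to $G\times^HN\to N/\!/H$ over an \'etale neighbourhood of $y$. The $\mathcal{A}_k$ commute with \'etale base change, so the germ of $g$ is determined by $H$ and $N$. As $\dim\Ext(R_i,R_j)=\delta_{ij}-\la\dim R_i,\dim R_j\ra$, these depend up to conjugacy only on the type.
\end{proof}

\begin{proposition}\label{prop:fibres}
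Let $X$ be a smooth quiver moduli space.
\begin{itemize}
\item[(i)] A contraction $X\to\PP^1$ has at most three singular fibres.
\item[(ii)] Suppose that $X$ is the blow-up of a smooth projective threefold $Y$ along a smooth irreducible curve $C$. Then every contraction $h:Y\to\PP^1$ has degree at most one on $C$.
\item[(iii)] Suppose that $X$ is a conic bundle over a smooth surface $Y$, and that $C$ is an irreducible component of the discriminant curve. Then the preimage of $C$ in $X$ is reducible.
\end{itemize}
\end{proposition}

\begin{proof}
In each case write the given contraction of $X$ as $g:\M(\alpha,\theta)\to\M(\alpha,\sigma)$.

(i) By generic smoothness and Lemma~\ref{lemma:strata}, $g$ is smooth over the open stratum, which is $\PP^1$ minus $t$ points. By \eqref{eq:curve} this stratum is isomorphic to some $\M^s(\delta,\sigma)$. Reineke \cite{reineke-counting} proved that the number of absolutely stable representations of given dimension vector over $\mathbb{F}_r$, up to isomorphism, is given by one polynomial for all prime powers $r$. By a theorem of Katz \cite{katz}, such a counting polynomial is the Hodge--Deligne polynomial of the complex variety. Here it is $r+1-t$. Its value at $r=2$ is non-negative, so $t\le3$.

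(ii) By Lemma~\ref{lemma:strata} the curve $C$ is a union of strata, so it contains a dense stratum \eqref{eq:curve}. Write $h$ as $\M(\alpha,\sigma)\to\M(\alpha,\tau)$ by Corollary~\ref{cor:contraction}. Each $T$ in \eqref{eq:curve} is a direct summand of a $\tau$-semistable representation, hence is $\tau$-semistable. Comparing $\tau$-stable factors, we see that the fibres of $h$ on the stratum are the fibres of $\M^s(\delta,\sigma)\to\M(\delta,\tau)$. A good quotient of a normal variety by a connected group has irreducible general fibre. Applying this to $\Rep(\delta)^\tau\to\M(\delta,\tau)$, we find that $h|_C$ is constant or generically injective.

(iii) Again $C$ contains a dense stratum \eqref{eq:curve}. Fix an ordering of the stable factors of $T^m\oplus R_0$. The representations with a composition series in this order are the conjugates of block triangular matrices with prescribed diagonal blocks. For fixed $T$ they form an irreducible set, and as $T$ varies they form a constructible set. Intersect the latter with $\Rep(\alpha)^\theta$ and map it to $X$. As the ordering varies, we obtain finitely many constructible sets covering the preimage of the stratum, each with irreducible or empty fibres over $C$.

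If $g^{-1}(C)$ were irreducible, one of these sets would be dense in it, and hence dense in its general fibre. But that fibre is a pair of distinct lines, since $X$ is smooth \cite[Chapter I]{beauville}.
\end{proof}

\section{Blow-ups}\label{sec:blowups}

Let $S$ be a smooth projective variety of dimension $1-q(\alpha)$. Suppose that it carries a representation $\mathcal{R}$ of $Q$ in vector bundles whose fibres are pairwise non-isomorphic bricks of dimension vector $\alpha$. We call $\mathcal{R}$ a {\it full family}. Its frame bundle modulo scalars maps injectively to $\Rep(\alpha)$. Both are smooth varieties of the same dimension, so this map is an open immersion. Hence $S$ has a presentation, and for the fibre $R$ at any point $s$ the Kodaira--Spencer map $T_sS\to\Ext(R,R)$ is bijective.

\begin{definition}
{\rm A smooth irreducible closed subvariety $Z\subset S$ of codimension $c\ge2$ is {\it admissible} if $\mathcal{R}|_Z$ has a subrepresentation formed by subbundles, of dimension vector $\beta$, such that with $\gamma=\alpha-\beta$ we have
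\[\la\beta,\gamma\ra=-c,\qquad\la\gamma,\beta\ra=-1.\]}
\end{definition}

The proof below uses the elementary modification of a family, a standard device in wall-crossing (see \cite{thaddeus}, and \cite{fei} for blow-ups of quiver moduli). Thanks to Corollary~\ref{cor:presentation} there is no need to find a weight or to test stability.

\begin{proposition}\label{prop:blowup}
Let $S$ carry a full family, and let $X$ be a normal projective variety birational to $S$. Suppose that each prime divisor of $X$, viewed as a valuation, is either a divisor of $S$ or the exceptional divisor of the blow-up of an admissible subvariety. Then $X$ is a quiver moduli space.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:presentation} it suffices to show that the exceptional divisor $E$ over an admissible $Z$ is dominated by a divisor of $\Rep(\alpha)$. For $z\in Z$ let $0\to R'\to R\to R''\to0$ be the given exact sequence in the fibre. Since $R$ is a brick, $\Hom(R'',R')=0$.

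The natural map $T_zS=\Ext(R,R)\to\Ext(R',R'')$ is surjective by \eqref{eq:complex}, and it vanishes on $T_zZ$. Its target has dimension $c+\dim\Hom(R',R'')$. Therefore
\begin{equation}\label{eq:normal}
\Hom(R',R'')=0,\qquad T_zS/T_zZ\cong\Ext(R',R'').
\end{equation}
So $T_zZ$ is the cokernel of the restriction of \eqref{eq:complex}, for the pair $(R,R)$, to the maps preserving $R'$. It thus surjects onto $\Ext(R',R')\oplus\Ext(R'',R'')$. The dimensions of these two spaces are
\[2-q(\beta)-q(\gamma)\qquad\mbox{and}\qquad\dim\End(R')+\dim\End(R'')-q(\beta)-q(\gamma).\]
Consequently $R'$ and $R''$ are bricks, and the surjection is bijective. In particular, the isomorphism class of the pair $(R',R'')$ is not constant on any curve in $Z$.

Trivialize $\mathcal{R}$ near a point of $Z$, compatibly with the subbundles along $Z$. Let $W$ be an open subset of the blow-up lying over this neighbourhood, which meets $E$ and on which $E$ has an equation $u$. Over $W$ consider the families
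\[\mathcal{R}=\begin{pmatrix}A'&B\\ C&A''\end{pmatrix},\qquad
\widetilde{\mathcal{R}}=\begin{pmatrix}A'&uB\\ u^{-1}C&A''\end{pmatrix}.\]
The second is regular because $C$ vanishes on $Z$, and the two are isomorphic outside $E$. At a point of $E$ given by a normal direction at $z$, the fibre of $\widetilde{\mathcal{R}}$ is the extension $0\to R''\to\widetilde R\to R'\to0$ corresponding to that direction under \eqref{eq:normal}. It is a non-split extension of two bricks with no non-zero maps between them, so it is a brick.

Suppose that the fibres of $\widetilde{\mathcal{R}}$ along an irreducible curve in $E\cap W$ are all isomorphic. For nearby points of the curve, lying over $z$ and $z_1$, we have $\Hom(R''_z,R'_{z_1})=0$ by semicontinuity. So the isomorphisms respect the extensions, and $(R',R'')$ is constant. The curve therefore lies over a single point $z$, and its points give proportional extension classes. This contradicts \eqref{eq:normal}.

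It follows that the birational morphism $(G/\C^\times)\times W\to\Rep(\alpha)$ defined by $\widetilde{\mathcal{R}}$ has finite fibres on the divisor $(G/\C^\times)\times(E\cap W)$. It is thus an isomorphism at the general point of this divisor, and the closure of the image dominates $E$.
\end{proof}

We number the Fano threefolds as in \cite{mori-mukai} and \cite{iskovskikh-prokhorov}, the first number being the Picard rank. The family added in the erratum to \cite{mori-mukai} is 4-13. The varieties constructed here are described in the table of Theorem~\ref{thm:main}.

Except in Example~\ref{ex:toric}, each family below consists of a fixed brick together with varying subspaces or quotient spaces. Its members are therefore pairwise non-isomorphic bricks. The equality $\dim S=1-q(\alpha)$ and the two conditions for admissibility are read off from the listed dimension vectors.

\begin{example}\label{ex:quintic}
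{\rm Take five arrows from one-dimensional vertices into $\C^2$. Fix three distinct lines and let the other two vary. This is a full family on $\PP^1\times\PP^1$. At the point where both moving lines equal a given fixed line, let $\beta$ be $1$ at the centre and at these three vertices. Then $\la\beta,\gamma\ra=1-3$ and $\la\gamma,\beta\ra=1-2$. Blowing up the three such points gives the del Pezzo surface $S_5$ of degree $5$. Taking the product with $\PP^1$ and applying Corollary~\ref{cor:contraction}, we obtain 6-1, 5-3, 4-10, 3-28, 3-27 and 2-34.}
\end{example}

\begin{example}\label{ex:toric}
{\rm Start with the tree whose arrows are $s_0\to a$, $s_3\to a$, $m\to a$ and $m\to b$. Add a sink $t$ and arrows $x_0:s_0\to t$, $x_3:s_3\to t$ and $x_1,x_2:b\to t$. Let all dimensions be $1$, and put the identity on the arrows of the tree. This gives a full family on $\PP^3$, with homogeneous coordinates $x_i$.

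Delete one arrow of the tree, and let $\beta$ be the characteristic function of the component containing its head. Exactly one arrow enters this component. So the common zero set of the $x_i$ leaving it is admissible. We get the lines $x_1=x_2=0$ and $x_0=x_3=0$, and the points $x_1=x_2=x_3=0$ and $x_0=x_1=x_2=0$.

Let $e_0,\dots,e_3$ be the ray generators of $\PP^3$, and put $u=e_1+e_2$. By Proposition~\ref{prop:blowup}, every projective toric variety with rays among $e_0,\dots,e_3,\pm u,-e_0,-e_3$ is a quiver moduli space. The following varieties have the rays $e_0,\dots,e_3$ and those indicated:
\begin{center}
\begin{tabular}{ll|ll|ll}
1-17 & none & 3-25 & $\pm u$ & 4-9 & $\pm u,-e_0$\\
2-33 & $u$ & 3-26 & $-u,-e_0$ & 4-12 & $u,-e_0,-e_3$\\
2-35 & $-e_0$ & 3-30 & $u,-e_0$ & 5-2 & $\pm u,-e_0,-e_3$
\end{tabular}
\end{center}
Moreover, 3-31 has the rays $e_1,e_2,\pm u,-e_0,-e_3$, and 4-11 has these together with $e_3$.}
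\end{example}

Let $F_k$ be the space of binary forms of degree $k$ in $x,y$. The partial derivatives $\partial_x,\partial_y:F_k\to F_{k-1}$ form an indecomposable preinjective representation of the Kronecker quiver, hence a brick.

\begin{example}\label{ex:cubic}
{\rm Take vertices $p,v,w',w$ carrying a variable line in $F_3$ and the spaces $F_3,F_2,F_2$. The arrows are the inclusion $p\to v$, the maps $\partial_x:v\to w$ and $\partial_y:v\to w'$, and the identity $w'\to w$. This is a full family on $\PP^3$, with $\alpha=(1,4,3,3)$.

Along the twisted cubic of cubes $\ell^3$, the forms $\ell^3$ and $\ell^2$ span a subrepresentation with $\beta=(1,1,1,1)$. Here $\la\beta,\gamma\ra=7-9$ and $\la\gamma,\beta\ra=7-8$. At the point $x^3$ there is one with $\beta=(1,1,0,1)$, for which $\la\beta,\gamma\ra=5-8$ and $\la\gamma,\beta\ra=5-6$. So both the curve and the point are admissible, and we obtain 2-27 and 3-16.}
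\end{example}

\begin{example}\label{ex:conic}
{\rm Add to $F_2\rightrightarrows F_1$ a variable line in each space. This is a full family on $\PP^2\times\PP^1$ for the quiver $\bullet\to\bullet\rightrightarrows\bullet\leftarrow\bullet$, with $\alpha=(1,3,2,1)$. The curve of pairs $(\ell^2,\ell)$ is admissible with $\beta=(1,1,1,1)$, since $\la\beta,\gamma\ra=3-5$ and $\la\gamma,\beta\ra=3-4$. This curve is a complete intersection of two divisors of bidegree $(1,1)$, so its blow-up is 3-17.}
\end{example}

\begin{example}\label{ex:diagonal}
{\rm Let $f\rightrightarrows c$ be the brick of dimension vector $(1,2)$ given by a basis of $\C^2$. Adding three variable lines in $\C^2$ we get a full family on $(\PP^1)^3$. Along the small diagonal let $\beta$ be $0$ at $f$ and $1$ elsewhere. Then $\la\beta,\gamma\ra=1-3$ and $\la\gamma,\beta\ra=1-2$. This gives 4-6.

Next add to the same brick a line $l_1\subset\C^2$, a one-dimensional quotient $l_2$ of $\C^2$, and a one-dimensional quotient $n$ of $l_1\oplus l_2$. The new arrows are $l_1\to c\to l_2\to n$ and $l_1\to n$. We get a full family on the $\PP^1$-bundle of quotients of $l_1\oplus l_2$ over $\PP^1\times\PP^1$. The composite $l_1\to l_2$ vanishes along the diagonal $\Delta$. Let $Z$ be the curve over $\Delta$ on which $l_1\to n$ vanishes too. It is admissible, with $\beta$ equal to $1$ at $l_1$ and $c$ and $0$ elsewhere: again $\la\beta,\gamma\ra=1-3$ and $\la\gamma,\beta\ra=1-2$. The elementary transformation along $Z$ replaces $l_1\oplus l_2$ by $l_1\oplus l_2(-\Delta)\cong l_1\oplus l_1$. So the blow-up of $Z$ is the blow-up of $(\PP^1)^3$ along $\Delta\times\{\mbox{point}\}$, which is 4-8.}
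\end{example}

\begin{example}\label{ex:flags}
{\rm Take one-dimensional vertices $h,f,g$ with identity maps $h\to f$ and $h\to g$. Add a vertex $c$ carrying $\C^3$, with two arrows from $f$ and one from $g$ whose images form a basis. Let $P_0$ be the plane coming from $f$, and $L_0$ the line coming from $g$. Attach to this brick a variable flag $L\to P\to c$. We get a full family on the flag variety, with $\alpha=(1,2,3,1,1,1)$ in the order $L,P,c,f,g,h$.

The curve $L=L_0$ is admissible with $\beta=(1,1,1,0,1,0)$, since $\la\beta,\gamma\ra=3-5$ and $\la\gamma,\beta\ra=3-4$. The curve $P=P_0$ is admissible with $\beta=(1,2,2,1,0,0)$, since $\la\beta,\gamma\ra=2-4$ and $\la\gamma,\beta\ra=2-3$. The two curves are disjoint, and we obtain 2-32, 3-24 and 4-7.}
\end{example}

\section{Surfaces}\label{sec:surfaces}

\begin{theorem}\label{thm:surfaces}
The two-dimensional quiver moduli spaces are exactly the smooth del Pezzo surfaces of degree at least $5$.
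\end{theorem}

\begin{proof}
All these surfaces are contractions of $S_5$, so they occur by Example~\ref{ex:quintic}.

Conversely, let $X$ be a two-dimensional quiver moduli space other than $\PP^2$ and $\PP^1\times\PP^1$. By Corollary~\ref{cor:presentation} we may assume that it has stable points. \'Etale locally it is then the affine quotient of a quiver setting admitting simple representations \cite{adriaenssens-lebruyn}. In dimension two such quotients are smooth \cite{blv}. Hence every two-dimensional quiver moduli space is smooth. It is also unirational, and therefore rational.

By Theorem~\ref{thm:tight} the Cox ring of $X$ is a ring of semi-invariants, so it is finitely generated. Thus the cone of curves is polyhedral and all its extremal rays can be contracted \cite{hu-keel}. A birational extremal contraction has smooth target, by Corollary~\ref{cor:contraction} and the previous paragraph, so it contracts a $(-1)$-curve. Any other extremal contraction is the ruling of a Hirzebruch surface. So $-K_X$ is positive on all extremal rays, and it is ample by Kleiman's criterion. Finally, a del Pezzo surface of degree $d\le4$ has a conic bundle structure with $8-d\ge4$ singular fibres, which Proposition~\ref{prop:fibres}~(i) forbids.
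\end{proof}

\section{Classifying the Fano threefolds}\label{sec:threefolds}

\begin{lemma}\label{lemma:betti}
A smooth three-dimensional quiver moduli space $X$ has $b_3(X)=0$.
\end{lemma}

\begin{proof}
For $\PP^3$ and for products this is clear from Corollary~\ref{cor:presentation} and Theorem~\ref{thm:surfaces}. Otherwise $X=\M(\alpha,\theta)$ has stable points, so $q(\alpha)=-2$ and $\alpha$ is indivisible. Perturbing a large multiple of $\theta$ gives a weight $\theta'$ that vanishes on $\alpha$ and on no smaller non-zero dimension vector, together with a birational morphism $\M(\alpha,\theta')\to X$. For such a weight the moduli space is smooth and has no odd cohomology \cite{reineke-hn}. The rational cohomology of $X$ injects into it.
\end{proof}

One family needs a separate argument. Let $\mathrm{Fl}\subset\PP^2\times\PP^2$ be the flag variety. A member of 3-13 is the blow-up of $\mathrm{Fl}$ along a curve that both projections embed as a conic.

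\begin{proposition}\label{prop:313}
No member of the family {\rm 3-13} is a quiver moduli space.
\end{proposition}

\begin{proof}
Let $X$ be a member. The group $\Cl(X)$ has a basis $H_1,H_2,E_3$, where the $H_i$ come from the two planes and $E_3$ is the exceptional divisor. For $i=1,2$, the strict transform $E_i$ of the preimage of the $i$th conic has class $2H_i-E_3$. Each of $E_1,E_2,E_3$ is a prime divisor covered by curves on which it has degree $-1$, so it is the only member of its linear system.

Suppose that $X$ is a quiver moduli space. It is neither $\PP^3$ nor a product, so it has a tight presentation. By Theorem~\ref{thm:tight} the quiver has four vertices, and $q(\alpha)=-2$. Via $\beta\mapsto-\la\beta,\cdot\ra$ we identify $\Cl(X)$ with
\[\Lambda=\{\beta\in\Z^4\mid\la\beta,\alpha\ra=0\}.\]
Since $\alpha$ is indivisible, $\Lambda\oplus\Z\alpha$ has index $2$ in $\Z^4$. Its Gram matrix is block triangular, of determinant $4$. So the Euler form has determinant $-2$ on $\Lambda$. Let $\varepsilon_i\in\Lambda$ correspond to $E_i$. These three vectors span a sublattice of index $4$, whence
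\begin{equation}\label{eq:det}
\det(\la\varepsilon_i,\varepsilon_j\ra)_{i,j=1}^3=-32.
\end{equation}
By Lemma~\ref{lemma:exceptional} they are the dimension vectors of non-isomorphic exceptional representations that are stable for the same weight. Therefore $q(\varepsilon_i)=1$, and $a_{ij}:=-\la\varepsilon_i,\varepsilon_j\ra\ge0$ for $i\ne j$.

Apply Theorem~\ref{thm:dw} to the weight $H_1$, whose moduli space is $\PP^2$. The general representation is semistable for both $E_1$ and $E_3$, and $E_1+E_3=2H_1$. Hence $E_1$ and $E_3$ vanish on every subrepresentation on which $H_1$ vanishes, and so on all $H_1$-stable factors. The dimension vectors of these factors thus lie in a lattice of rank two, and at most two distinct ones occur. There cannot be just one, since $\alpha$ is indivisible and $1-q(\alpha)\neq2$.

As the moduli space is $\PP^2$, two cases remain. Either $\alpha=2\delta+c\eta$ with $q(\delta)=0$, or $\alpha=\delta+c\eta$ with $q(\delta)=-1$; in both cases $q(\eta)=1$. In the first case $q(\alpha)=c^2+2c(\la\delta,\eta\ra+\la\eta,\delta\ra)$ is odd or divisible by $4$, which is impossible. So the second case holds. The Gram matrix of $\delta,\eta$ is triangular by Theorem~\ref{thm:dw}, and has determinant $-1$. Consequently $\Z^4$ is the direct sum of $\Z\delta+\Z\eta$ and
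\[\Lambda_1=\{\beta\in\Z^4\mid\la\beta,\delta\ra=\la\beta,\eta\ra=0\},\]
and the Euler form has determinant $-1$ on $\Lambda_1$. Now $\Lambda_1\subset\Lambda$ has rank two and contains $H_1$ and $E_3$, so these form a basis of it. Thus $\varepsilon_1,\varepsilon_3$ span a sublattice of index $2$ in $\Lambda_1$, and $1-a_{13}a_{31}=-4$. The same argument applies to $H_2$, and we get
\[\{a_{13},a_{31}\}=\{a_{23},a_{32}\}=\{1,5\}.\]

Both $\varepsilon_1+\varepsilon_3$ and $\varepsilon_2+\varepsilon_3$ are divisible by $2$. So
\[\la\varepsilon_1+\varepsilon_3,\varepsilon_2+\varepsilon_3\ra=1-a_{12}-a_{13}-a_{32}\]
is divisible by $4$, which forces $a_{12}\ge3$. Similarly $a_{21}\ge3$. The determinant in \eqref{eq:det} equals
\[1-a_{12}a_{21}-a_{13}a_{31}-a_{23}a_{32}-(a_{12}a_{23}a_{31}+a_{21}a_{32}a_{13}).\]
The two terms in parentheses have product at least $225$, hence sum at least $30$. So the determinant is at most $1-9-5-5-30=-48$, a contradiction.
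\end{proof}

Write $S_d$ for a del Pezzo surface of degree $d$, $\mathbb{F}_1$ for the blow-up of $\PP^2$ at a point, and $V_7$ for the blow-up of $\PP^3$ at a point $p$.

\begin{theorem}\label{thm:main}
A smooth Fano threefold is a quiver moduli space if and only if it is one of the following $25$ varieties. The non-toric ones are marked with a star.
\begin{center}\rm\small
\begin{tabular}{lp{10.3cm}}
\hline
1-17 & $\PP^3$\\
2-27$^*$ & $\PP^3$ blown up along a twisted cubic\\
2-32$^*$ & $\mathrm{Fl}$\\
2-33 & $\PP^3$ blown up along a line\\
2-34 & $\PP^1\times\PP^2$\\
2-35 & $V_7$\\
3-16$^*$ & $V_7$ blown up along the strict transform of a twisted cubic through $p$\\
3-17$^*$ & a smooth divisor of degree $(1,1,1)$ in $\PP^1\times\PP^1\times\PP^2$\\
3-24$^*$ & $\mathrm{Fl}$ blown up along a fibre of one projection\\
3-25 & $\PP^3$ blown up along two disjoint lines\\
3-26 & $\PP^3$ blown up along a line and a point outside it\\
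3-27 & $(\PP^1)^3$\\
3-28 & $\PP^1\times\mathbb{F}_1$\\
3-30 & $V_7$ blown up along the strict transform of a line through $p$\\
3-31 & $\PP(\OO\oplus\OO(1,1))$ over $\PP^1\times\PP^1$\\
4-6$^*$ & $(\PP^1)^3$ blown up along the small diagonal\\
4-7$^*$ & $\mathrm{Fl}$ blown up along two disjoint fibres, one of each projection\\
4-8$^*$ & $(\PP^1)^3$ blown up along a smooth curve of degree $(0,1,1)$\\
4-9 & 3-25 blown up along a fibre of an exceptional divisor\\
4-10 & $\PP^1\times S_7$\\
4-11 & $\PP^1\times\mathbb{F}_1$ blown up along the $(-1)$-curve of one fibre $\mathbb{F}_1$\\
4-12 & 2-33 blown up along two fibres of the exceptional divisor\\
5-2 & 3-25 blown up along two fibres of the same exceptional divisor\\
5-3 & $\PP^1\times S_6$\\
6-1$^*$ & $\PP^1\times S_5$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Each description determines the variety up to isomorphism. For 3-17, note that the divisor is the blow-up of $\PP^1\times\PP^2$ along a smooth curve defined by a $2\times3$ matrix pencil of constant rank two, and such a pencil is unique up to equivalence. All $25$ varieties were obtained in Examples~\ref{ex:quintic}--\ref{ex:flags}.

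Conversely, let $X$ be a smooth Fano threefold and a quiver moduli space. If its Picard rank is one, then $X=\PP^3$ by Corollary~\ref{cor:rankone}. For higher rank we use the tables of \cite{mori-mukai}, reproduced in \cite[Chapter 12]{iskovskikh-prokhorov}. Lemma~\ref{lemma:betti} rules out the families with $b_3\neq0$, namely
\begin{center}
2-1 to 2-19, 2-23, 2-25, 2-28, 3-1 to 3-4, 3-6, 3-7, 3-9, 3-11, 3-14, 4-1, 4-2.
\end{center}
Apart from those in the statement, $31$ families are left. We treat them in five groups.

(a) The members of 2-20, 2-21, 2-22, 2-26, 2-29, 2-30, 2-31, 3-10, 3-15, 3-18, 3-19, 3-20, 3-23, 4-4 and 5-1 are iterated blow-ups of the smooth quadric or of the del Pezzo threefold of degree $5$. (For 3-18 and 3-23 one passes through 2-30, the blow-up of $\PP^3$ along a conic, which is also the blow-up of the quadric at a point.) They are excluded by Corollaries~\ref{cor:contraction} and~\ref{cor:rankone}.

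(b) The variety 2-36 is $\PP(\OO\oplus\OO(2))$ over $\PP^2$, and it contracts onto $\PP(1,1,1,2)$. The variety 3-22 is the blow-up of $\PP^1\times\PP^2$ along a conic in a fibre $\PP^2$, and 3-29 is the blow-up of $V_7$ along a line in the exceptional plane. Both contract onto 2-36 by an elementary transformation. The same two corollaries exclude all three.

(c) The members of the following families are blow-ups along a curve having degree greater than one under a contraction onto $\PP^1$:
\begin{center}
\begin{tabular}{llc}
family & variety blown up & degree over $\PP^1$\\
\hline
3-5, 3-8, 3-21 & $\PP^1\times\PP^2$ & $5,\ 4,\ 2$\\
3-12 & 2-33 & $3$\\
4-3, 4-13 & $(\PP^1)^3$ & $2,\ 3$
\end{tabular}
\end{center}
They are excluded by Proposition~\ref{prop:fibres}~(ii). So is 4-5, which contracts onto 3-21.

(d) The families 7-1, 8-1, 9-1 and 10-1 consist of the products $\PP^1\times S_d$ with $d\le4$. They are excluded by Corollary~\ref{cor:contraction} and Theorem~\ref{thm:surfaces}.

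(e) A member of 2-24 is a divisor of bidegree $(1,2)$ in $\PP^2\times\PP^2$, so it is a conic bundle over $\PP^2$ with a cubic discriminant. Its Picard rank is two, hence the preimage of every irreducible curve is irreducible. This contradicts Proposition~\ref{prop:fibres}~(iii). The last family is 3-13, which is excluded by Proposition~\ref{prop:313}.
\end{proof}

\end{document}
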